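\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]
\newtheorem*{lemA}{Lemma 2.1}
\newtheorem*{propA}{Proposition 2.2}
\newtheorem*{lemB}{Lemma 2.2}
\newtheorem*{lemC}{Lemma 3.1}
\newcommand{\para}{\refstepcounter{subsection}\paragraph{\thesubsection}}
\newcommand{\spara}[1]{\refstepcounter{subsubsection}\subparagraph{\thesubsubsection.}\emph{#1.}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On the alternative hypothesis for the zeros\\ of the Riemann $\xi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The alternative hypothesis asserts that the gaps between high zeros of the Riemann $\xi$-function are integer multiples of half the mean spacing. Assuming the Riemann hypothesis, we show that it is false in the form stated by Farmer, Gonek and Lee.

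Assuming the generalised Riemann hypothesis, we also exclude approximate forms. At height $T$ there are many pairs of zeros, at most $(\log T)^A$ apart, whose normalised difference is bounded away from $\frac12\Z$. A positive proportion of the zeros stay away from any half-spaced lattice, even if the lattice may be shifted anew on every interval of length $T^\kappa$ and modulated by the small primes. Multiple zeros are allowed throughout. The weakest form of the hypothesis, which only constrains zeros a bounded number of spacings apart, remains open.
\end{abstract}

\section{Introduction}

\para
We assume the Riemann hypothesis (RH) throughout. Let $\frac12+i\gamma$ run over the zeros of $\xi$, with multiplicity, and let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates. Their counting function is $N(T)\sim\frac{T}{2\pi}\log T$, so the numbers $\tilde\gamma=\frac{\gamma}{2\pi}\log\frac{\gamma}{2\pi}$ have mean spacing one. Locally, they are expected to follow the sine process \cite{Mont,RS}. The standard competing scenario is the \emph{alternative hypothesis}, which Farmer, Gonek and Lee \cite{FG,FGL} state as
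\begin{equation}\label{AH}
\tilde\gamma_{n+1}-\tilde\gamma_n\in\tfrac12\Z\qquad\text{for all sufficiently large } n.
\end{equation}
We show that \eqref{AH} is false, and that it fails by a definite amount.

Write $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\Z$. For $q>0$ set
\[
\Theta_q(t)=\frac t\pi\log\frac{t\sqrt q}{2\pi e}.
\]
The solutions of $\Theta_q(t)\in\tau+\Z$ form a lattice. Near $T$ its step is about $(2+\log q/\log T)^{-1}$ mean spacings. Since $\Theta_{e^2}(\gamma)=2\tilde\gamma$, the hypothesis \eqref{AH} says that $e(\Theta_{e^2}(\gamma))$ is eventually constant.

We shall allow this constant to vary. The \emph{height} of a positive rational $u=a/r$ in lowest terms is $h(u)=ar$. Call a function $U$ on $(T,2T]$ an \emph{$(H,Z)$-modulation} if $|U|\le2$ and $(T,2T]$ can be split into intervals of length at least $H$, on each of which
\[
U(t)=\sum_{h(u)\le Z}c_u\,u^{it}.
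\]
The coefficients $c_u$ may depend on the interval. The basic example is $U=e(\tau_j)$ on the $j$-th interval, with arbitrary real $\tau_j$. By GRH we mean the Riemann hypothesis for all Dirichlet $L$-functions.

\begin{thm}\label{main}
Assume GRH, and let $0<\eps<\frac12$. There are $A,c>0$ such that the following holds for all large $T$. If
\[
(\log T)^A\le H\le T,\qquad H^{-1+\eps}\le q\le H^{1-\eps},
\]
and $U$ is any $(H,H^c)$-modulation, then
\begin{equation}\label{eq:main}
\#\Big\{T<\gamma\le2T\ \Big|\ \big|e(\Theta_q(\gamma))-U(\gamma)\big|\ge c\Big\}\ \ge\ c\Big(\frac{\log H}{\log T}\Big)^2\,T\log T.
\end{equation}
\end{thm}

For $H=T^\kappa$ with any fixed $\kappa>0$, the right-hand side is a positive proportion of the zeros. For $H=T$, the theorem covers lattices of any step between $\frac13$ and $1$. In terms of differences of zeros it gives

\begin{cor}\label{pairs}
Assume GRH. There are absolute constants $A,c>0$ such that, for large $T$ and $(\log T)^A\le H\le T$, at least $c(\log H/\log T)^2\,T\log T$ ordinates $\gamma\in(T,2T]$ admit an ordinate $\gamma'$ with
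\[
|\gamma-\gamma'|\le2H,\qquad \dist\big(\tilde\gamma-\tilde\gamma',\tfrac12\Z\big)\ge c.
\]
Moreover, at least $T(\log T)^{-A-2}$ of the gaps $\tilde\gamma_{n+1}-\tilde\gamma_n$ with $\gamma_n\in(T,2T]$ are at distance at least $(\log T)^{-A-2}$ from $\frac12\Z$.
\end{cor}

Let $\theta$ denote the Riemann--Siegel phase, so that $e^{i\theta(t)}\zeta(\frac12+it)$ is real.

\begin{cor}\label{weyl}
Assume GRH. For every $\eps>0$ there is $c>0$ such that, for large $T$ and $T^{-1+\eps}\le q\le T^{1-\eps}$,
\[
\Big|\sum_{T<\gamma\le2T}e^{4i\theta(\gamma)}q^{i\gamma}\Big|\le(1-c)\big(N(2T)-N(T)\big).
\]
\end{cor}

Less is needed if the lattice is not allowed to shift.

\begin{thm}\label{rh}
Assume RH.
\begin{enumerate}
\item[(i)] For fixed $q>0$ and $\tau\in\mathbb R$, and large $T$,
\[
\sum_{\gamma>0}e^{-\gamma/T}\,\|\Theta_q(\gamma)-\tau\|\gg_q T.
\]
In particular, \eqref{AH} is false.
\item[(ii)] Suppose also that, for some $\sigma_0<1$, no Dirichlet $L$-function vanishes in $\Re s>\sigma_0$. Then there is $c>0$ such that \eqref{eq:main} holds with $H=T$ for all large $T$, all $T^{-c}\le q\le T^c$, and all $(T,T^c)$-modulations $U$.
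\end{enumerate}
\end{thm}

A proof of the additional hypothesis in (ii), with $\sigma_0=7/8$, has been announced in the preprint \cite{OAI}. Granted that result, (ii) depends on RH alone.

These theorems do not settle every version of the alternative hypothesis. The weakest one asks only that consecutive gaps lie within $o(1)$ of $\frac12\Z$. Such errors may accumulate and destroy the lattice long before the distance $(\log T)^A$, and we do not exclude this; see Paragraph~\ref{short}.

\para
The alternative hypothesis came from the problem of Landau--Siegel zeros. Heath-Brown \cite{HB} and Conrey and Iwaniec \cite{CI} found that such zeros would force half-integer spacings over long ranges of $T$. Farmer, Gonek and Lee proposed \eqref{AH} as a test case. They pointed out that it had not been disproved, and hoped that the pair correlation of the zeros of $\xi'$ would contradict it. This programme is one of the motivations of Sodin's paper \cite{Sod}, the starting point of the present work. Sodin showed that, on RH, any local limit of the zeros of $\xi$ determines the corresponding limit of the zeros of $\xi'$.

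The known local statistics of the zeros are not enough for the task. Lagarias and Rodgers \cite{LR} and Tao \cite{TaoBlog} constructed a point process on a translate of $\frac12\Z$ whose band-limited correlations agree with those established in \cite{Mont,RS}. Approximate forms of \eqref{AH}, allowing multiple zeros, were formulated and studied in \cite{Bal,BGST}. More recently, Bondarenko and Heap \cite{BH} proved on RH that $\liminf(\tilde\gamma_{n+1}-\tilde\gamma_n)\le\frac12$; see also \cite{DPC}. That bound is still compatible with \eqref{AH}.

Our argument uses information which a local limit forgets: the position of a zero relative to the Gram points, that is, the value of $e^{2i\theta(\gamma)}$.

\para
The distribution of this quantity is a problem of independent interest. Odlyzko conjectured that $\theta(\gamma)/\pi$ is equidistributed modulo one. Arias de Reyna \cite{AdR} obtained cancellation in the sums of $e^{2i\kappa\theta(\gamma)}$ for $0<\kappa<6/5$, which covers the first Weyl sum. Corollary~\ref{weyl} with $q=1$ concerns the second Weyl sum, for which we know of no earlier non-trivial bound.

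It is classical that the sums of $e^{2i\theta(\gamma)}\alpha^{-i\gamma}$ are governed by the primes in arithmetic progressions. This goes back to Linnik \cite{Lin} and Sprind\v zuk \cite{Spr}. The asymptotics for fixed $\alpha$ are due to Fujii \cite{Fuj}, and related sums are central to the work of Conrey, Ghosh and Gonek \cite{CGG}. Lemma~2.1 below is Linnik's formula, and Lemma~2.2 is a variant of a mean-square estimate of Languasco and Perelli \cite{LP}. Weighting the zeros by a Dirichlet polynomial is in the spirit of Montgomery and Odlyzko \cite{MO}. What we add is the comparison described next, and a weight for which it is efficient.

\para
For a positive rational $a/r$ in lowest terms, put
\begin{equation}\label{G}
G(a/r)=\frac{\mu(r)}{\varphi(r)}\sqrt{\frac ra},
\end{equation}
and put $G=0$ on the irrationals. The sum of $e^{2i\theta(\gamma)}\alpha^{-i\gamma}$ up to height $T$ is about $-G(\alpha)T/2\pi$. If the zeros lie on a lattice, then $e^{2i\theta(\gamma)}$ is a constant multiple of $e^{-2i\theta(\gamma)}q^{-i\gamma}$. Hence $|G|$ must be invariant under $\alpha\mapsto1/(q\alpha)$. This is impossible, because $\mu$ sees only the denominator. Theorem~\ref{rh}(i) follows.

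This argument detects a discrepancy of size $T$ in a sum of $T\log T$ terms, so it tolerates only errors of order $1/\log T$. To tolerate errors of constant size, we replace $\alpha^{-i\gamma}$ by a combination $B(\gamma)$ of many frequencies, chosen so that
\[
\Big|\sum e^{2i\theta(\gamma)}B(\gamma)\Big|\gg\sum|B(\gamma)|.
\]
We then show that the reflected sum is much smaller. Since the lattice may shift, the reflected sum has to be estimated on short intervals. There, the denominators of the frequencies must be at most a small power of $H$, but the numerators may be as large as a small power of $T$. The weight $B$ is built around this asymmetry.

The estimate on short intervals is proved in Section~\ref{S2}. The weight is constructed and applied in Section~\ref{S3}.

\section{Twisted sums over the zeros}\label{S2}

\para
By Stirling's formula, $\theta(t)=\frac t2\log\frac t{2\pi e}-\frac\pi8+O(1/t)$. Therefore
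\begin{equation}\label{stirling}
e(\Theta_q(t))=i\,e^{4i\theta(t)}q^{it}\,(1+O(1/t)),
\end{equation}
uniformly in $q$. For $T\ge2$ and $\beta>0$ define
\[
\Phi(\beta)=\sum_{\gamma>0}e^{-\gamma/T}e^{2i\theta(\gamma)}\beta^{-i\gamma},\qquad z=2\pi i\beta e^{-i/T}.
\]
Note that $\Re z=2\pi\beta\sin(1/T)>0$.

\begin{lemA}
Uniformly in $\beta>0$ and $T\ge2$,
\[
\Phi(\beta)=-\sqrt\beta\sum_n\Lambda(n)e^{-nz}+O\big((\beta+\beta^{-1/2})\log^2T\big).
\]
\end{lemA}

\begin{proof}
Write $\sum\Lambda(n)e^{-nz}$ as the integral of $-\frac1{2\pi i}\frac{\zeta'}{\zeta}(s)\Gamma(s)z^{-s}$ over $\Re s=2$, and move the line to $\Re s=-\frac12$. There the integrand is $\ll|z|^{1/2}(1+|t|)^{-1}e^{-|t|/T}\log(|t|+2)$. Thus
\[
\sum_n\Lambda(n)e^{-nz}=\frac1z-\sum_\gamma\Gamma(\tfrac12+i\gamma)z^{-\frac12-i\gamma}+O\big(1+\sqrt\beta\log^2T\big).
\]
The negative ordinates contribute $O(\beta^{-1/2})$. For $s=\frac12+i\gamma$ with $\gamma>0$, the functional equation gives
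\[
e^{2i\theta(\gamma)}=2(2\pi)^{-s}\Gamma(s)\cos\tfrac{\pi s}2=(2\pi)^{-s}\Gamma(s)e^{-i\pi s/2}\big(1+O(e^{-\pi\gamma})\big).
\]
Hence $\Gamma(s)z^{-s}=e^{i/2T}\beta^{-1/2}\,e^{-\gamma/T}e^{2i\theta(\gamma)}\beta^{-i\gamma}(1+O(e^{-\pi\gamma}))$. Since $\Phi\ll T\log T$, the factor $e^{i/2T}$ can be dropped at the cost of $O(\log T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rh}(i)]
Fix $\alpha>0$. By the prime number theorem in progressions and Vinogradov's estimate \cite{Dav}, the sum $\sum_{n\le x}\Lambda(n)e(-n\alpha)$ equals $(\sqrt\alpha\,G(\alpha)+o(1))x$. Partial summation and the lemma give
\[
\Phi(\alpha)=-\frac T{2\pi}\big(G(\alpha)+o(1)\big).
\]
Take $\alpha=2^j$, with $j$ so large that $1/(q\alpha)$ is irrational or has denominator divisible by $4$. Then $|\Phi(\alpha)|\gg_qT$, whereas $\Phi(1/(q\alpha))=o(T)$.

Let $V(t)=-ie(\tau)e^{-4i\theta(t)}q^{-it}$. Then
\[
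\sum_{\gamma>0}e^{-\gamma/T}e^{2i\theta(\gamma)}\alpha^{-i\gamma}\big(1-V(\gamma)\big)=\Phi(\alpha)+ie(\tau)\overline{\Phi(1/(q\alpha))},
\]
so $\sum e^{-\gamma/T}|1-V(\gamma)|\gg_qT$. By \eqref{stirling}, $|1-V(\gamma)|\le2\pi\|\Theta_q(\gamma)-\tau\|+O(1/\gamma)$, and the last term contributes $O(\log^2T)$. This proves the estimate. Under \eqref{AH}, its left-hand side would be bounded for $q=e^2$ and a suitable $\tau$.
\end{proof}

\para\label{local}
From now on $T$ is large, and we work in one of two settings.
\begin{enumerate}
\item[(a)] GRH holds, $0<\eps<\frac12$, $(\log T)^{320/\eps}\le H\le T$, and $Q=H^{1-\eps}$.
\item[(b)] The hypotheses of Theorem~\ref{rh}(ii) hold, with $\sigma_0\ge\frac12$. The number $\eps>0$ is sufficiently small in terms of $\sigma_0$, and $H=T$, $Q=T^\eps$.
\end{enumerate}
In both, $\delta=\eps/20$. Implied constants may depend on $\eps$ and $\sigma_0$. A \emph{step function} is a function $f$ with $|f|\le3$ which vanishes outside $(T,2T]$ and is constant on each interval of a partition of $(T,2T]$ into intervals of length at least $H$.

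Let $d$ be the divisor function. Let $w(k)$ be supported on $k\le K=T^\delta$, with $|w(k)|\le d(k)$. For $\varrho=a/r$ in lowest terms, write $r_k=r/(r,k)$ and
\begin{equation}\label{Gw}
W(t)=\sum_k\frac{w(k)}{k^{1/2+it}},\qquad
G_w(\varrho)=\sum_k\frac{w(k)}{\sqrt k}G(k\varrho)=\frac1{\sqrt\varrho}\sum_k\frac{w(k)\mu(r_k)}{k\,\varphi(r_k)}.
\end{equation}
Suppose that $\sum_{\ell\mid k}|w(k)|/k\le D\,d(\ell)/\ell$ for every $\ell$, the sum being over $k$. Sorting the terms by $\ell=(r,k)$, we get
\begin{equation}\label{Gwbound}
|G_w(\varrho)|\le D\sqrt{\frac ra}\sum_{\ell\mid r}\frac{d(\ell)}{\ell\,\varphi(r/\ell)}\ll D\,h(\varrho)^{-1/3}.
\end{equation}
One can always take $D\ll\log^2T$.

\begin{propA}
Let $(QH^\delta)^{-1}\le\alpha\le QH^\delta$. There is $R$, with
\begin{equation}\label{R}
R\ge H^\delta,\qquad H^\delta\le\alpha R\le H^{1-\delta},
\end{equation}
for which the following holds. If $\varrho=a/r$ is in lowest terms and
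\begin{equation}\label{dirichlet}
r\le R,\qquad|\alpha-\varrho|\le\frac1{rR},
\end{equation}
then for every step function $f$
\begin{equation}\label{eq:local}
\sum_\gamma f(\gamma)e^{2i\theta(\gamma)}W(\gamma)\alpha^{-i\gamma}
=-\frac{G_w(\varrho)}{2\pi}\int f(t)\Big(\frac\varrho\alpha\Big)^{it}dt+O(TH^{-\delta}).
\end{equation}
\end{propA}

By Dirichlet's theorem, some $\varrho$ satisfies \eqref{dirichlet}. By \eqref{R}, any such $\varrho$ equals $\alpha(1+O(H^{-\delta}))$.

We choose $R$ together with a smoothing scale $H_1$:
\[
\text{(a)}\quad H_1=H^{1-\eps/4},\quad R=(H_1/\alpha)^{1/2};\qquad\qquad
\text{(b)}\quad H_1=T^{1-2\eps},\quad R=T^{1-40\eps}/\alpha.
\]
In (a) we have $H^{-1+\eps/2}\le\alpha\le H^{1-\eps/2}$, so $R\ge H^{\eps/8}$ and $H^{\eps/8}\le\alpha R\le H^{1-3\eps/8}$. In (b) we have $T^{-2\eps}\le\alpha\le T^{2\eps}$. Thus \eqref{R} holds in both settings.

For $\Re\eta>0$ let
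\[
F(\eta)=\sum_{k,n}w(k)\Lambda(n)e(-nk\varrho)e^{-nk\eta}-\frac{\sqrt\varrho\,G_w(\varrho)}{\eta}.
\]
Put $J=\{\beta: |\log(\beta/\alpha)|\le1/H_1\}$ and $\eta(\beta)=2\pi i(\beta e^{-i/T}-\varrho)$. The arithmetic input is the following lemma, which we prove after the proposition.

\begin{lemB}
$\displaystyle\int_J|F(\eta(\beta))|^2\,d\beta\ll TH^{-\eps/8}\log^8T$.
\end{lemB}

\begin{proof}[Proof of Proposition 2.2]
Let $\beta\in J$, and apply Lemma~2.1 at the points $k\beta$. This gives
\begin{align*}
\Phi_w(\beta)&:=\sum_{\gamma>0}e^{-\gamma/T}e^{2i\theta(\gamma)}W(\gamma)\beta^{-i\gamma}=\sum_k\frac{w(k)}{\sqrt k}\Phi(k\beta)\\
&=-\frac{\sqrt{\beta\varrho}\,G_w(\varrho)}{\eta(\beta)}-\sqrt\beta\,F(\eta(\beta))+O(\mathcal E),
\end{align*}
where $\mathcal E=K^2(\alpha+\alpha^{-1/2})\log^2T$. With $\upsilon=\log(\beta/\varrho)-i/T$, we have $\eta(\beta)=2\pi i\varrho(e^\upsilon-1)$ and $1/T\le|\upsilon|\le1$. Hence
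\[
\frac{\sqrt{\beta\varrho}}{\eta(\beta)}=\frac1{2\pi i\upsilon}+O(1)=\frac1{2\pi}\int_0^\infty e^{-t/T}\Big(\frac\varrho\beta\Big)^{it}dt+O(1).
\]
Since $G_w(\varrho)\ll\log^2T$, it follows that
\[
\Psi(\beta):=\Phi_w(\beta)+\frac{G_w(\varrho)}{2\pi}\int_0^\infty e^{-t/T}\Big(\frac\varrho\beta\Big)^{it}dt=-\sqrt\beta\,F(\eta(\beta))+O(\mathcal E).
\]
In both settings $\mathcal E^2/H_1\ll T^{1-\eps/2}$. So the lemma yields
\begin{equation}\label{Psi}
\int_{|\omega|\le1/H_1}|\Psi(\alpha e^\omega)|^2\,d\omega\ll TH^{-\eps/8}\log^8T.
\end{equation}

Now let $f_0(t)=f(t)e^{t/T}$. Fix a Schwartz function $\phi$ of integral one whose Fourier transform is supported in $[-1,1]$, and let $f_1$ be the convolution of $f_0$ with $H_1^{-1}\phi(\cdot/H_1)$. Then
\[
f_1(t)=\int_{|\omega|\le1/H_1}g(\omega)e^{-i\omega t}\,d\omega,\qquad\|g\|_2\ll\sqrt T.
\]
By the Cauchy--Schwarz inequality and \eqref{Psi},
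\begin{multline}\label{smoothed}
\sum_{\gamma>0}e^{-\gamma/T}f_1(\gamma)e^{2i\theta(\gamma)}W(\gamma)\alpha^{-i\gamma}
+\frac{G_w(\varrho)}{2\pi}\int_0^\infty e^{-t/T}f_1(t)\Big(\frac\varrho\alpha\Big)^{it}dt\\
=\int g(\omega)\Psi(\alpha e^\omega)\,d\omega\ll TH^{-\eps/16}\log^4T.
\end{multline}

It remains to replace $f_1$ by $f_0$. The function $f_0$ has $O(T/H)$ bounded jumps, at points $t_j$, and its derivative is $O(1/T)$ elsewhere. Hence
\[
|f_0(t)-f_1(t)|\ll\min\Big(1,\ \frac{H_1}T+\sum_j\Big(1+\frac{|t-t_j|}{H_1}\Big)^{-2}\Big).
\]
An interval $[t,t+1]$ contains $O(\log(|t|+2))$ ordinates, so
\[
\sum_{\gamma>0}e^{-\gamma/T}|f_0(\gamma)-f_1(\gamma)|^2\ll\frac{H_1}H\,T\log T,\qquad
\sum_{\gamma>0}e^{-\gamma/T}|W(\gamma)|^2\ll T\log^6T.
\]
For the second estimate, we bounded $|W|^2$ on each unit interval by the integral of $|W|^2+2|WW'|$ and used the mean value theorem for Dirichlet polynomials. The replacement therefore changes the sum in \eqref{smoothed} by $O(T(H_1/H)^{1/2}\log^4T)$, and the term with the integral by $O(T(H_1/H)\log^2T)$. Since $H_1/H\le H^{-\eps/4}$ and $\log^4T\le H^{\eps/80}$, all the errors are $O(TH^{-\eps/20})$.
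\end{proof}

\begin{proof}[Proof of Lemma 2.2]
Put $\lambda=2\pi\alpha/T$ and $\Delta=\alpha/H_1+1/(rR)$. Then $\lambda\ll\Delta$, and for $\beta\in J$
\begin{equation}\label{geometry}
\lambda/2\le\Re\eta(\beta)\le2\lambda,\qquad|\eta(\beta)|\ll\Delta.
\end{equation}

\emph{Setting (a).} Consider the Dirichlet series
\[
C(s)=\sum_{k,n}w(k)\Lambda(n)e(-nk\varrho)(nk)^{-s}.
\]
For $(n,r)=1$, expand $e(-nk\varrho)=\varphi(r)^{-1}\sum_\chi c(\chi,k)\chi(n)$ in characters modulo $r$. By orthogonality, $\sum_\chi|c(\chi,k)|^2=\varphi(r)^2$. The principal character has the Ramanujan sum $c(\chi_0,k)=\varphi(r)\mu(r_k)/\varphi(r_k)$ as its coefficient. We obtain
\[
C(s)=-\frac1{\varphi(r)}\sum_\chi\frac{L'}L(s,\chi)\sum_k\frac{w(k)c(\chi,k)}{k^s}
+\sum_{(n,r)>1}\frac{\Lambda(n)}{n^s}\sum_k\frac{w(k)e(-nk\varrho)}{k^s}.
\]
By GRH, the only singularity of $C$ in $\Re s>\frac12$ is a simple pole at $s=1$. By \eqref{Gw}, its residue is $\sqrt\varrho\,G_w(\varrho)$.

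Let $\sigma=\frac12+1/\log T$. Since $r\le T$, GRH gives $\frac{L'}L(\sigma+it,\chi)\ll\log^2(T+|t|)$. Also $\sum_{(n,r)>1}\Lambda(n)n^{-1/2}\ll\log T$ and $\sum|w(k)|^2/k\ll\log^4T$. Apply the Cauchy--Schwarz inequality in $\chi$ and in $n$, and then the mean value theorem to the sums over $k$. The result is
\begin{equation}\label{Cmean}
\int_{-X}^X|C(\sigma+it)|^2\,dt\ll r\,(X+K)\log^8(T+X),\qquad X>0.
\end{equation}

Moving the contour past the pole, we have $F(\eta)=\frac1{2\pi i}\int_{\Re s=\sigma}\Gamma(s)\eta^{-s}C(s)\,ds$. Write $\eta=xe^{\pm i(\pi/2-\psi)}$ with $0<\psi\le\pi/2$. Plancherel's theorem for the Mellin transform, Stirling's formula and \eqref{Cmean} give, for $\psi\ge T^{-3}$,
\begin{equation}\label{ray}
\begin{split}
\int_0^\infty\big|F(xe^{\pm i(\pi/2-\psi)})\big|^2x^{2\sigma-1}dx
&\ll\int(1+|t|)^{2\sigma-1}e^{-2\psi|t|}|C(\sigma+it)|^2dt\\
&\ll r\Big(\frac1\psi+K\Big)\log^8T.
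\end{split}
\end{equation}

To pass from rays to the segment $\eta(J)$, bound $|F(\eta(\beta))|^2$ by its average over the disc of radius $\lambda/4$ about $\eta(\beta)$. Each point lies in these discs for a set of $\beta$ of measure $O(\lambda)$. By \eqref{geometry}, the discs lie in a region $\Omega$ on which $\lambda/4\le\Re\eta\le3\lambda$ and $|\eta|\ll\Delta$. On $\Omega$ we have
\[
x\ll\lambda/\psi,\qquad\psi\gg\lambda/\Delta\gg T^{-2},\qquad x^{2\sigma-1}\gg1.
\]
Hence, by \eqref{ray},
\[
\int_J|F(\eta(\beta))|^2d\beta\ll\frac1\lambda\iint_\Omega|F|^2\,x\,dx\,d\psi
\ll r\log^8T\int_{\psi\gg\lambda/\Delta}\Big(\frac1\psi+K\Big)\frac{d\psi}\psi
\ll r\Big(\frac\Delta\lambda+K\log T\Big)\log^8T.
\]
Here $\Delta/\lambda\gg T/H_1\ge T^{\eps/4}\gg K\log T$. Also $\alpha/H_1=R^{-2}$, so $r\Delta\le2/R$. The bound is therefore $\ll T(\alpha R)^{-1}\log^8T\le TH^{-\eps/8}\log^8T$.

\emph{Setting (b).} Here a pointwise estimate suffices. Let $X=1/\lambda\asymp T/\alpha$ and
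\[
E_k(x)=\sum_{n\le x}\Lambda(n)e(-nk\varrho)-\frac{\mu(r_k)}{\varphi(r_k)}\,x.
\]
By partial summation,
\[
F(\eta)=\sum_kw(k)\,k\eta\int_0^\infty E_k(x)e^{-kx\eta}\,dx.
\]
Note that $\sum|w(k)|\ll T^\eps$ and $\Delta X\ll T^{2\eps}+T^{40\eps}/r$.

Suppose first that $r\le T^{40\eps}$. The zero-free half-plane and the explicit formula \cite[Ch.~19]{Dav} give $E_k(x)\ll\sqrt r\,x^{\sigma_0}\log^2(x+T)$. By \eqref{geometry}, $F(\eta(\beta))\ll T^{61\eps}X^{\sigma_0}\log^2T$.

If $r>T^{40\eps}$, then $T^{39\eps}\le r_k\ll XT^{-40\eps}$. Vinogradov's estimate \cite[Ch.~25]{Dav} gives
\[
E_k(x)\ll\big(xr_k^{-1/2}+x^{4/5}+(xr_k)^{1/2}\big)\log^4(x+T),
\]
and so $F(\eta(\beta))\ll T^{3\eps}\cdot XT^{-19\eps}\log^4T$.

Since $\eps$ is small, $F(\eta(\beta))\ll XT^{-10\eps}$ in both cases. The integral is thus $\ll(\alpha/H_1)X^2T^{-20\eps}\ll T^{1-16\eps}$.
\end{proof}

\section{Resonance}\label{S3}

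We keep the settings (a) and (b) of Paragraph~\ref{local}. Theorem~\ref{main} and Theorem~\ref{rh}(ii) are both contained in the following statement:

\medskip\noindent
\emph{If $c>0$ is small enough, then \eqref{eq:main} holds whenever $Q^{-1}\le q\le Q$ and $U$ is an $(H,H^c)$-modulation.}

\medskip\noindent
In this section, all sums over $\gamma$ range over $(T,2T]$.

\para
We first construct the weight. Set
\[
y=T^{\delta/8},\qquad Y=H^{\delta/20},\qquad y_0=Y^{1/20},\qquad P=\prod_{p\le y_0}(1-1/p)^{-1}.
\]
Call a positive rational \emph{smooth} if all the primes in its factorisation are at most $y_0$, and \emph{rough} if they all exceed $y_0$. The number $1$ is both.

\emph{The small primes.} The function $G$ is multiplicative on the positive rationals, with
\[
G(p^j)=p^{-j/2}\quad(j\ge0),\qquad G(p^{-1})=-\frac{\sqrt p}{p-1},\qquad G(p^j)=0\quad(j\le-2).
\]
Summing geometric series, we find
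\[
\sum_{j\in\Z}G(p^j)^2=\Big(1-\frac1p\Big)^{-2},\qquad\sum_{j\in\Z}|j|\,G(p^j)^2=\frac2p\Big(1-\frac1p\Big)^{-2}.
\]
Consequently
\begin{equation}\label{P}
\sum_{u\text{ smooth}}G(u)^2=P^2,\qquad\sum_{u\text{ smooth}}G(u)^2\log h(u)=P^2\big(2\log y_0+O(1)\big).
\end{equation}
Let $b(u)=G(u)/P$ if $u$ is smooth and $h(u)\le\sqrt Y$, and $b(u)=0$ otherwise. By \eqref{P} and Markov's inequality,
\begin{equation}\label{bnorm}
\tfrac12\le\sum_ub(u)^2\le1.
\end{equation}

\emph{The large primes.} Let $m(k)=\mu(k)$ for rough integers $k\le y$, and $m(k)=0$ otherwise. Put $L=\sum|m(k)|/k$. Splitting each squarefree $k\le y$ into its smooth and rough parts gives $PL\ge\sum_{k\le y}\mu(k)^2/k\ge\frac12\log y$. Also $P\le2\log y_0$, by Mertens' theorem. Hence
\begin{equation}\label{L}
PL\ge\frac\delta{16}\log T,\qquad L\ge12,\qquad
L\asymp\prod_{y_0<p\le y}\Big(1+\frac1p\Big)\asymp\frac{\log T}{\log H}.
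\end{equation}

Let $w=m*m$ be the Dirichlet convolution. It satisfies the conditions of Paragraph~\ref{local}. Since $\sum_{\ell\mid k}|m(k)|/k\le L/\ell$, we may take $D=L^2$ in \eqref{Gwbound}. Moreover,
\begin{equation}\label{rough}
|G_w(v)|\le L^2/30\qquad\text{for every rough }v.
\end{equation}
Indeed, if $v$ is not an integer, then $h(v)>y_0\to\infty$, and \eqref{Gwbound} applies. If $v$ is an integer, then $G_w(v)=v^{-1/2}(\sum m(k)/k)^2$. This is at most $1$, because $|\sum\mu(k)/k|\le1$ whenever $k$ ranges over the integers up to $y$ composed of primes from a given set \cite{TaoMu}.

Finally, define
\[
B_0(t)=\sum_ub(u)u^{-it},\qquad M(t)=\sum_k\frac{m(k)}{k^{1/2+it}},\qquad W=M^2,\qquad B=B_0\overline W.
\]

\begin{lemC}
$\displaystyle\sum_\gamma|B(\gamma)|\ll L\,T\log T$ \ and \ $\displaystyle\sum_\gamma|B(\gamma)|^2\ll L^4\,T\log T$.
\end{lemC}

\begin{proof}
Let $S(t)=\sum s(u)u^{-it}$ be a sum over rationals of height at most $T^{1/20}$. Suppose that $|s(\prod p^{j_p})|\le\prod\nu_p(j_p)$, where
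\[
0\le\nu_p(j)\le2p^{-|j|/2},\qquad\|\nu_p\|^2:=\sum_j\nu_p(j)^2\ge1,
\]
and $\nu_p$ is the indicator of $\{0\}$ for $p>y$. We claim that
\begin{equation}\label{meanzeros}
\sum_\gamma|S(\gamma)|^2\ll T\log T\,\prod_p\|\nu_p\|^2.
\end{equation}

For a rational $x>1$ of height at most $T^{1/10}$, Gonek's uniform version of Landau's formula \cite[Theorem~1]{Gon} gives
\[
\sum_\gamma x^{i\gamma}=-\frac T{2\pi}\frac{\Lambda(x)}{\sqrt x}+O(T^{1/4}),
\]
where $\Lambda(x)=0$ if $x$ is not an integer. Expand the square in \eqref{meanzeros}. There are at most $T^{1/10}$ frequencies, so the diagonal and the error terms together are $\ll T\log T\sum|s(u)|^2$. The remaining terms are
\[
\ll T\sum_{p\le y}\sum_{n\ge1}\frac{\log p}{p^{n/2}}\sum_u|s(u)s(up^n)|.
\]
Since $\sum_j\nu_p(j)\nu_p(j+n)\ll(n+1)p^{-n/2}$, this is $\ll T\log y\prod\|\nu_p\|^2$. The claim follows.

For $B_0$ we take $\nu_p(j)=(1-1/p)|G(p^j)|$ at the primes $p\le y_0$; these have norm one. For $\overline M$ and $\overline W$ only the primes $y_0<p\le y$ occur, and we may take $\|\nu_p\|^2$ equal to $1+1/p$ and $1+4/p+1/p^2$ respectively. All the heights are at most $Yy^2\le T^{1/20}$. By \eqref{L} and \eqref{meanzeros},
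\[
\sum_\gamma|M(\gamma)|^2,\ \ \sum_\gamma|B_0(\gamma)\overline{M(\gamma)}|^2\ \ll\ L\,T\log T,\qquad\sum_\gamma|B(\gamma)|^2\ll L^4\,T\log T.
\]
As $|B|=|B_0\overline M|\,|M|$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\para
\begin{proof}[Proof of Theorems~\ref{main} and \ref{rh}(ii)]
We take $c\le\delta/400$, so that the frequencies of $U$ have height at most $y_0$. In particular, they are smooth. Put
\[
V(t)=-i\,U(t)e^{-4i\theta(t)}q^{-it}.
\]
By \eqref{stirling},
\begin{equation}\label{V}
|1-V(\gamma)|=\big|e(\Theta_q(\gamma))-U(\gamma)\big|+O(1/T),\qquad|1-V(\gamma)|\le3.
\end{equation}
We shall compare the two sums
\[
\Sigma_1=\sum_\gamma e^{2i\theta(\gamma)}B(\gamma),\qquad\Sigma_2=\sum_\gamma e^{2i\theta(\gamma)}B(\gamma)V(\gamma).
\]

\emph{The sum $\Sigma_1$ is large.} We have
\[
B(t)=\sum_{u,k}b(u)\frac{w(k)}{\sqrt k}\Big(\frac uk\Big)^{-it},
\]
and every frequency $u/k$ has height at most $Yy^2\le T^{\delta/2}$. To each one apply Proposition~2.2 with $T$ in place of $H$, with the trivial weight $W\equiv1$, with $f$ the indicator of $(T,2T]$, and with $\varrho=\alpha=u/k$. The coefficients have total mass $O(Yy)$, so the errors add up to $o(T)$. As $u$ is smooth and $k$ is rough, $G(u/k)=G(u)G(1/k)$. Therefore
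\[
\Sigma_1=-\frac T{2\pi}\,P\sum_ub(u)^2\,\sum_k\frac{w(k)\mu(k)}{\varphi(k)}+o(T).
\]
The last sum equals
\[
\sum_{(k_1,k_2)=1}\frac{|m(k_1)m(k_2)|}{\varphi(k_1k_2)}\ \ge\ L^2\Big(1-\sum_{p>y_0}\frac1{p^2}\Big)\ \ge\ \frac{L^2}2.
\]
By \eqref{bnorm},
\begin{equation}\label{S1}
|\Sigma_1|\ge\frac{PL^2T}{8\pi}-o(T).
\end{equation}

\emph{The sum $\Sigma_2$ is small.} Write
\[
\overline{U(t)B_0(t)}=\sum_uf_u(t)\,u^{it}.
\]
Here $u$ runs over the smooth rationals of height at most $Y$, of which there are at most $Y^2$. The functions $f_u$ are constant on each interval $I$ of the partition attached to $U$, and we extend them by zero outside $(T,2T]$.

The numbers $\log u$ are separated by $\gg Y^{-2}$, and $|I|\ge H\ge Y^{20}$. The mean value theorem of Montgomery and Vaughan \cite{MV} thus gives, for $t\in I$,
\[
\big(|I|+O(Y^2)\big)\sum_u|f_u(t)|^2=\int_I|UB_0|^2\le4\int_I|B_0|^2\le4\big(|I|+O(Y^2)\big).
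\]
Hence
\begin{equation}\label{fu}
\sum_u|f_u(t)|^2\le9,
\end{equation}
and in particular each $f_u$ is a step function. With $\alpha_u=1/(qu)$, we have
\[
\overline{\Sigma_2}=i\sum_u\sum_\gamma f_u(\gamma)e^{2i\theta(\gamma)}W(\gamma)\alpha_u^{-i\gamma}.
\]
Each $\alpha_u$ lies in the range of Proposition~2.2, and the error terms add up to $O(Y^2TH^{-\delta})=o(T)$. To estimate the main terms, we distinguish two cases.

\emph{Case 1: there is a rational $v>0$ with $h(v)\le Y^{10}$ and $|\log(qv)|\le Y^3/H$.} Then $\varrho=v/u$ satisfies \eqref{dirichlet} for $\alpha=\alpha_u$. Indeed, by \eqref{R}, its denominator satisfies $r\le Y^{11}\le R$, and
\[
rR\,|\alpha_u-\varrho|\le2Y^{14}\,\frac{\alpha_uR}H\le2Y^{14}H^{-\delta}\le1.
\]
Factor $v=v'v''$ with $v'$ smooth and $v''$ rough. Since $w$ is supported on rough integers, $G_w(v/u)=G(v'/u)\,G_w(v'')$. Also $\varrho/\alpha_u=qv$ for every $u$. So the main terms in \eqref{eq:local} add up to
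\[
-\frac{G_w(v'')}{2\pi}\int_T^{2T}(qv)^{it}\sum_uf_u(t)\,G(v'/u)\,dt.
\]
By \eqref{P} and \eqref{fu}, the inner sum is at most $3P$ in absolute value. By \eqref{rough}, the whole expression is at most $PL^2T/(20\pi)$.

\emph{Case 2: there is no such $v$.} For each $u$, choose any $\varrho$ satisfying \eqref{dirichlet}. If $h(\varrho)>Y^9$, then $G_w(\varrho)\ll L^2Y^{-3}$ by \eqref{Gwbound}. Otherwise $v=\varrho u$ has height at most $Y^{10}$, so
\[
|\log(\varrho/\alpha_u)|=|\log(qv)|>Y^3/H.
\]
Integrating separately over the at most $T/H$ intervals, we see that the integral in \eqref{eq:local} is $O(TY^{-3})$, while $G_w(\varrho)\ll L^2$. Either way, each main term is $O(L^2TY^{-3})$, and their sum is $O(L^2T/Y)$.

In both cases, therefore,
\begin{equation}\label{S2b}
|\Sigma_2|\le\frac{PL^2T}{20\pi}+o(L^2T).
\end{equation}

\emph{Conclusion.} From \eqref{S1}, \eqref{S2b} and \eqref{L},
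\[
\sum_\gamma|B(\gamma)|\,|1-V(\gamma)|\ \ge\ |\Sigma_1-\Sigma_2|\ \ge\ \frac{PL^2T}{50}\ \ge\ \frac\delta{800}\,L\,T\log T.
\]
Let $\mathcal B$ be the multiset of ordinates counted in \eqref{eq:main}. By \eqref{V} and Lemma~3.1, the ordinates outside $\mathcal B$ contribute $O((c+1/T)\,L\,T\log T)$ to the left-hand side. If $c$ is small enough, this is less than half of the right-hand side. Then, by Lemma~3.1 again,
\[
L\,T\log T\ \ll\ \sum_{\gamma\in\mathcal B}|B(\gamma)|\ \ll\ \big(\#\mathcal B\cdot L^4\,T\log T\big)^{1/2},
\]
with constants independent of $c$. Thus $\#\mathcal B\gg L^{-2}\,T\log T$. In view of \eqref{L}, this gives \eqref{eq:main} after decreasing $c$ if necessary.
\end{proof}

\para
\begin{proof}[Proof of Corollary~\ref{pairs}]
Split $(T,2T]$ into intervals of length between $H$ and $2H$. On each interval that contains an ordinate, choose one, say $\gamma'$, and put $U=e(2\tilde\gamma')$. On the other intervals put $U=1$. Apply Theorem~\ref{main} with $\eps=\frac14$ and $q=e^2$. Since
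\[
|e(2\tilde\gamma)-e(2\tilde\gamma')|\le4\pi\dist(\tilde\gamma-\tilde\gamma',\tfrac12\Z),
\]
the first assertion follows.

Now take $H=(\log T)^A$. Each interval contains $O(H\log T)$ ordinates. Hence
\[
\gg\ T(\log\log T)^2(\log T)^{-A-2}
\]
of the intervals contain a pair with $\dist(\tilde\gamma-\tilde\gamma',\frac12\Z)\gg1$. By the triangle inequality, each of these contains a gap at distance $\gg(H\log T)^{-1}$ from $\frac12\Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{weyl}]
We may assume that $\eps<\frac12$. Choose $\tau$ so that $\sum_\gamma e(\Theta_q(\gamma)-\tau)\ge0$. Then
\[
\Big|\sum_\gamma e(\Theta_q(\gamma))\Big|=\sum_\gamma\Big(1-\tfrac12\big|e(\Theta_q(\gamma))-e(\tau)\big|^2\Big).
\]
Apply Theorem~\ref{main} with $H=T$ and $U=e(\tau)$, and use \eqref{stirling}.
\end{proof}

\para
We end with some remarks and open problems. Nothing above depends on them.

\spara{Shorter intervals}\label{short}
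We have not tried to optimise $A$, but we do not expect the method to reach intervals shorter than a power of $\log T$. Heuristically, the sum of $e^{2i\theta(\gamma)}$ over an interval of length $H$ fluctuates by about $\sqrt{H\log T}$, while the main term in \eqref{eq:local} has size $H$. The formulation in \cite{Bal}, and the process of \cite{LR,TaoBlog}, concern distances of order $1/\log T$. They are not contradicted by our results. Theorem~\ref{main} shows that if this weakest form holds, the lattice must drift, and that the drift cannot be accounted for by the small primes.

\spara{Exceptional characters}
We allowed modulations because an exceptional character $\chi$ should not produce a lattice with constant shift. If $\chi(p)=-1$ for most small $p$, then $\zeta(s)L(s,\chi)$ resembles $\zeta(2s)$, and the shift should follow the argument of $\zeta(1+2it)$. In the proof, such a character would contribute an additional main term to \eqref{eq:local}. That term would involve $\sum w(k)\chi(k)/k\approx L^2$, and it would make $\Sigma_2$ as large as $\Sigma_1$. Theorem~\ref{rh}(ii) can thus be read as a converse to the phenomenon found in \cite{HB,CI}. On RH, if almost all zeros in $(T,2T]$ approach such a lattice along a sequence $T\to\infty$, with $q$ and the heights in $U$ of size $T^{o(1)}$, then Dirichlet $L$-functions have zeros arbitrarily close to the line $\Re s=1$.

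\spara{Equidistribution}
The sum in Corollary~\ref{weyl} should be $o(N(T))$, and we obtain only a constant saving. It would also be interesting to exclude lattices of step $\frac13$, which correspond to the third Weyl sum and lie just outside our range.

\spara{Critical points}
By \cite{Sod}, the local statistics of the zeros of $\xi'$ are determined by those of the zeros of $\xi$. Their positions relative to the Gram points carry further information. One may ask for the analogue of \eqref{G} for the zeros of $\xi'$, and whether it can be used on shorter intervals.

\end{document}
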